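\documentclass[11pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Entropy solutions to two-phase Darcy flow:\\ non-uniqueness, and the exceptional role of macroscopic IPM}
\author{Claude}
\date{Autonomous unpublished manuscript}
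\maketitle

\begin{abstract}
Macroscopic IPM is the two-phase Darcy system with linear mobilities. We show that Kru\v zkov's uniqueness theorem does not extend to Darcy flows. Whenever the mobility has a corner, however small, some gravitationally stable planar Riemann problem has a continuum of entropy solutions. They are piecewise constant, with two real analytic Lax shocks. For macroscopic IPM we prove in contrast that a stable Muskat solution of small slope is the only entropy solution. Hence, among piecewise linear mobilities, macroscopic IPM is characterized by uniqueness. For unstable analytic interfaces of arbitrary slope we prove that the solution of Castro, Faraco and Gebhard is unique under Oleinik's form of the entropy condition.
\end{abstract}

\tableofcontents

\section{Introduction}

Two fluids of different density in a porous medium can mix in many ways, and only averages can be expected to be predictable. A common strategy is to close the averaged equations by a constitutive law and then to impose the entropy condition. For a local scalar conservation law the second step gives uniqueness, for every Lipschitz flux \cite{Kr}. In a porous medium the velocity is a singular integral of order zero of the unknown, and this theory does not apply. We study whether its conclusion survives. The answer turns out to depend on the constitutive law.

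\subsection{Two-phase flow and macroscopic IPM}

Consider two phases with densities $\pm1$, volume fractions $(1\pm\rho)/2$ and mobilities $(1\pm b(\rho))/2$, where $b$ is an increasing bijection of $[-1,1]$. By Darcy's law their fluxes are $-\frac12(1\pm b(\rho))(\nabla p\pm e_2)$. If $v$ is the total flux, we obtain the Buckley--Leverett system with gravity and constant total mobility,
\begin{equation}\label{eq:sys}
\begin{split}
\pa_t\rho+\divv\big(b(\rho)v+b(\rho)^2e_2\big)&=0,\\
\divv v&=0,\\
v&=-\nabla p-b(\rho)e_2 .
\end{split}
\end{equation}
For $b(\rho)=\rho$ this is \emph{macroscopic IPM}. It arises from Otto's relaxation \cite{Ot} of the incompressible porous media equation (IPM). Castro, Faraco and Gebhard \cite{CFG} derived it from maximal dissipation of potential energy within Sz\'ekelyhidi's relaxation \cite{Sz}. They constructed a local entropy solution for every unstable analytic interface, and asked whether the entropy condition makes it unique.

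\subsection{On the entropy condition}

Without a selection there is no uniqueness. Convex integration gives many weak solutions of IPM \cite{CoFG,Sz} and many possible mixing zones \cite{CCF,FS,LM}. This happens even for a tilted interface with the heavy fluid below \cite{CCF,FS}, where the Muskat problem is well-posed. A satisfactory macroscopic theory should therefore select one mixing zone in the unstable regime, and forbid mixing in the stable one.

Little is known about entropy solutions of hyperbolic-elliptic systems such as \eqref{eq:sys}. There are conditional convergence results \cite{LP}, existence results for regularizations of Darcy's law \cite{CKMR,CN}, and Otto's results for the horizontal interface \cite{Ot,Ot2}. For a local scalar law with $x$-dependent flux, non-uniqueness linked to $L^\infty$ blow-up was found in \cite{GSV}. For the Euler equations, planar Riemann data can have many entropy solutions \cite{CDK}, produced by convex integration. We know of no earlier example of non-uniqueness for \eqref{eq:sys} among piecewise smooth entropy solutions, and of no earlier uniqueness result for curved shocks of macroscopic IPM.

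\subsection{Results and idea of proof}

The precise statements are in Section \ref{sec:main}.

Theorem \ref{thm:A} gives non-uniqueness whenever $b$ has a corner. The corner allows a planar discontinuity to split into two shocks which separate at a small speed of order $\eps$. Each shock is parabolically stable. If the pair is tilted, however, it amplifies the frequency $k$ until a time of order $1/(\eps k)$, by a total factor exponentially large in $1/\eps$. This alone creates nothing from zero data. But amplified waves interact quadratically and seed lower frequencies, which are amplified in turn. We close this loop in a self-similar solution (Sections \ref{sec:contour}--\ref{sec:just}). The linear solution operator is an exponentially large operator of rank one plus a polynomially bounded remainder. The problem then reduces to a perturbation of the equation $\eta=q_0|\eta|^2$ for a complex number $\eta$, and we compute that $q_0\neq0$.

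Transient growth with nonlinear feedback is a classical scenario for transition \cite{TTRD}. Quadratic transfer from high to low frequencies was used for non-uniqueness in the Navier--Stokes equations in \cite{CP,CDP}, and the cascade construction \cite{HQSZ} is related in spirit. The use of self-similar variables follows \cite{JS,ABC}, although we need neither a force nor an unstable eigenvalue in these variables. The Wiener algebra is a standard tool for the Muskat problem \cite{CCGS}.

Theorem \ref{thm:B} shows that macroscopic IPM forbids mixing at stable interfaces of small slope. The derivative of the relative potential energy contains a term without a sign, which is what permits mixing solutions. We show that the entropy inequality forces every solution to be close to a sharp Lipschitz interface, on which this term has a cancellation. This step is modelled on the Lipschitz approximation of minimal surfaces, see \cite{Ma}.

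Theorem \ref{thm:C} concerns the unstable regime. It rests on an estimate in $\dot H^{-1}$, in the spirit of \cite{Ol,Lo}, whose growth exponent does not depend on the slope.

\subsection{Further questions}

Theorem \ref{thm:A} needs a corner. We do not know whether non-uniqueness occurs for some smooth $b$. Theorem \ref{thm:C} assumes Oleinik's one-sided bound, which we cannot derive from the Kru\v zkov inequalities. Thus we answer the question of \cite{CFG} for Oleinik's form of the entropy condition, but not in the form in which it was posed. We also do not treat steep stable interfaces, or global existence for general data.

\section{The main results}\label{sec:main}

The spatial domain is $\X\times\R$, with $\X=\R$ or $\X=\T=\R/2\pi\mathbb Z$. We assume that $\beta:=b^{-1}$ is piecewise $C^2$ with positive one-sided derivatives.

\begin{definition}
A \emph{weak solution} is a pair $(\rho,v)$ with $|\rho|\le1$ and $v\in L^2_{loc}$ which satisfies \eqref{eq:sys} and $\rho(0)=\rho_0$ in the sense of distributions. It is an \emph{entropy solution} if for all $\kappa\in[-1,1]$
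\begin{equation}\label{eq:kr}
\pa_t|\rho-\kappa|+\divv\Big(|b(\rho)-b(\kappa)|\big(v+(b(\rho)+b(\kappa))e_2\big)\Big)\le0
\end{equation}
in the sense of distributions, with initial value $|\rho_0-\kappa|$. Two solutions have the \emph{same far field} if, on bounded time intervals, $\rho-\rho'\in L^\infty_tL^1_x$ and $v-v'\in L^\infty_tL^2_x$.
\end{definition}

Let $\sigma^2+c^2=1$ and $c>0$. On $\R^2$ put
\[
\tau=(c,\sigma),\qquad n=(-\sigma,c),\qquad y=x\cdot\tau,\qquad z=x\cdot n,
\]
so that $e_2=\sigma\tau+cn$. A \emph{stable Riemann problem} is given by a background flow $U\in\R^2$ and a datum
\begin{equation}\label{eq:riem}
b(\rho_0)=m-s\sign z,\qquad s>0,\quad |m|+s\le1 .
\end{equation}
Its \emph{planar solution} consists of the Kru\v zkov solution $\bar\rho(t,z)$ of $\pa_t\rho+\pa_z\big(b(\rho)U\cdot n+cb(\rho)^2\big)=0$ and the velocity $\bar v=U-\sigma b(\bar\rho)\tau$.

\begin{theorem}\label{thm:A}
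Suppose that $\beta'(m-)\ne\beta'(m+)$ for some $m\in(-1,1)$, and let $\sigma\neq0$. For every sufficiently small $s>0$ there is $U\in\R^2$ such that \eqref{eq:sys}, \eqref{eq:riem} has a continuum of global entropy solutions with the same far field as the planar one.

More precisely, there are $\eps>0$, $V\in\R^2$ and a nonzero pair $F=(F_+,F_-)$ of real analytic integrable functions with $\int F_\pm=0$ such that, for every $y_0\in\R$, such a solution is given by
\begin{equation}\label{eq:ansatz}
\begin{gathered}
b(\rho)=m-s+s\mathbf 1_{\{z<h_+\}}+s\mathbf 1_{\{z<h_-\}},\\
h_\pm(t,y)=tV\cdot n+st\Big(\pm\eps+F_\pm\Big(\frac{y-y_0-tV\cdot\tau}{st}\Big)\Big).
\end{gathered}
\end{equation}
For $t>0$ the two curves are disjoint and are strict Lax shocks.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $b(\rho)=\rho$. There is an absolute constant $\delta>0$ with the following property. Let $(r,v_r)$ be a weak solution on $[0,T]\times\X\times\R$ with $r=-\sign(x_2-f(t,x_1))$. Assume that $f$ is Lipschitz, that
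\[
|\pa_1f|\le\delta,\qquad \pa_1^2f\in L^\infty,\qquad |v_r|\le1,
\]
and that $v_r(t,\cdot)$ is Lipschitz on each side of the interface, uniformly in $t$. Then every entropy solution with the same initial datum and far field equals $(r,v_r)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $b$ be piecewise linear and $0<|\sigma|\le\delta c$. All stable Riemann problems with normal $n$ have a unique entropy solution with the planar far field if and only if $b(\rho)=\rho$.
\end{corollary}

\begin{theorem}\label{thm:C}
Let $b(\rho)=\rho$, let $\gamma_0:\T\to\R$ be real analytic and let $\rho_0=\sign(x_2-\gamma_0(x_1))$. Let $(r,v_r)$ be the solution on $[0,T)$ constructed in \cite{CFG}. If $(\rho,v)$ is a weak solution with the same datum, with $v\in L^\infty_tL^2_x$, and with
\begin{equation}\label{eq:ol}
\pa_2\rho\le K/t\quad\text{in the sense of distributions, for some }K<5/2,
\end{equation}
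then $(\rho,v)=(r,v_r)$.
\end{theorem}

\begin{remark}
a) If $\beta$ is affine on $[m-s,m]$ and on $[m,m+s]$, Theorem \ref{thm:A} needs no smallness of $s$. So it includes pure phases $\rho_0=-\sign z$, for mobilities arbitrarily close to the linear one in the Lipschitz norm.

b) Since $\int F_\pm=0$, we have $\int(\eta(\rho)-\eta(\bar\rho))\,dx=0$ at all times and for every function $\eta$. Comparing total entropies therefore does not separate these solutions.

c) In Theorem \ref{thm:B}, $(r,v_r)$ is a solution of the stable Muskat problem, and $T$ is arbitrary. The assumptions hold for periodic Muskat solutions that are bounded in $C^{2,\alpha}$ and small in $C^{1,\alpha}$. No regularity is required of the competing solution.

d) The solution of \cite{CFG} satisfies \eqref{eq:ol} with $K=1$, see \eqref{eq:fan}. For Burgers' equation with flux $\rho^2$, Oleinik's constant is $1/2$.
\end{remark}

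On $\T\times\R$ the far field condition follows from $v\in L^\infty_tL^2_x$, which is the class used in \cite{CFG}.

\begin{lemma}\label{lem:L1}
Let $(\rho,v)$ be a weak solution of macroscopic IPM on $\T\times\R$ with $v\in L^\infty_tL^2_x$. If $\rho_0=\kappa\in\{\pm1\}$ for $x_2>M>0$, then $\rho-\kappa\in L^\infty(0,T;L^1(\{x_2>0\}))$. The same holds at $x_2=-\infty$.
\end{lemma}
\begin{proof}
The function $w=1-\kappa\rho\geq0$ solves $\pa_tw+\divv(wv+\kappa(1-\rho^2)e_2)=0$, and $1-\rho^2\le2w$. Test with $\zeta=\chi(x_2)e^{-x_2/R}$, where $R\ge1$ and $\chi$ increases from $0$ to $1$ on $[M,M+1]$. Since $\|\zeta'\|_2\le C$, we get $\frac{d}{dt}\int w\zeta\le C+2\int w\zeta$ uniformly in $R$. Apply Gr\"onwall's lemma and let $R\to\infty$.
\end{proof}

\section{Contour formulation}\label{sec:contour}

We use the convention $\hat F(k)=\int Fe^{-iky}dy$, and $D=-i\pa_y$.

\subsection{The velocity field}

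Let $F_\pm$ be Lipschitz and integrable, with $|F_\pm|\le\eps/2$. Set
\[
q=\mathbf 1_{\{z<\eps+F_+\}}+\mathbf 1_{\{z<-\eps+F_-\}}-1,\qquad
\theta_\pm=\mathbf 1_{\{z<\pm\eps+F_\pm\}}-\mathbf 1_{\{z<\pm\eps\}},
\]
and define
\begin{equation}\label{eq:psi}
\psi=-\frac\sigma2\big(|z-\eps|+|z+\eps|\big)+\mathcal K*(\theta_++\theta_-),\qquad
\mathcal K=\frac{\sigma z-cy}{2\pi(y^2+z^2)} .
\end{equation}
As $\theta_\pm\in L^1\cap L^\infty$, the convolution is continuous and its gradient lies in $L^2$. We have $\Delta\psi=\sigma\pa_zq-c\pa_yq$. Hence $u=-\pa_z\psi\,\tau+\pa_y\psi\,n$ is divergence free, and $u+qe_2$ is curl free. For $F=0$ we have $u=-\sigma q\tau$.

Write $\Delta_\alpha F(y)=(F(y)-F(y-\alpha))/\alpha$, and
\[
g(w)=c\arctan w-\frac\sigma2\log(1+w^2),\qquad
\mu_\pm(k)=\frac12(\pm\sigma+ic\sign k)e^{-2\eps|k|}.
\]

\begin{lemma}\label{lem:trace}
We have $\psi(y,\pm\eps+F_\pm(y))=-\sigma\eps\mp\frac\sigma2F_\pm+\Psi_\pm(F)$, where
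\begin{equation}\label{eq:Psi}
\begin{split}
\Psi_\pm(F)={}&\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R g(\Delta_\alpha F_\pm)\,d\alpha\\
&+\sum_{p\ge0,\ j\ge1}\frac{(-1)^{j-1}}{p!\,j!}\,F_\pm^p\;\mu_\pm(D)(\mp|D|)^{p+j-1}\big(F_\mp^j\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Since $\mathcal K(\alpha,z)=-\frac1{2\pi}\pa_z[g(z/\alpha)]$, the contribution of $\theta_\pm$ on its own curve is
\[
\int_\R\int_0^{F_\pm(y-\alpha)}\mathcal K(\alpha,F_\pm(y)-w)\,dw\,d\alpha
=\frac1{2\pi}\int_\R\Big(g(\Delta_\alpha F_\pm)-g\Big(\frac{F_\pm(y)}\alpha\Big)\Big)d\alpha .
\]
The second term contributes $\frac\sigma2|F_\pm|$, which cancels $-\frac\sigma2|z\mp\eps|$ in \eqref{eq:psi}. The contribution of $\theta_\mp$ is
\[
\int_\R\int_0^{F_\mp(y-\alpha)}\mathcal K(\alpha,\pm2\eps+F_\pm(y)-w)\,dw\,d\alpha .
\]
Expand $\mathcal K(\alpha,\cdot)$ at $\pm2\eps$. The radius of convergence is at least $2\eps$ and the increment is at most $\eps$. The Fourier transform of $\mathcal K(\cdot,z)$ is $\frac12(\sigma\sign z+ic\sign k)e^{-|k||z|}$, so that of $\pa_z^j\mathcal K(\cdot,\pm2\eps)$ is $\mu_\pm(k)(\mp|k|)^j$. This gives the series.
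\end{proof}

\subsection{Equation for $F$}

In Section \ref{sec:just} we will see that, for suitable $U$ and $V$, the jump conditions for \eqref{eq:ansatz} reduce to
\begin{equation}\label{eq:profile}
\beta_\pm\,(F_\pm-yF_\pm')=\Psi_\pm(F)',
\end{equation}
where
\[
\beta_+=\frac{\beta(m)-\beta(m-s)}s,\qquad \beta_-=\frac{\beta(m+s)-\beta(m)}s .
\]
Let $Q(F)$ be the sum of the terms of degree at least two in \eqref{eq:Psi}. Since $\frac1\pi\int(\Delta_\alpha F)^2d\alpha=2F|D|F-|D|(F^2)$, its quadratic part is
\begin{equation}\label{eq:Q2}
Q_{2,\pm}(F)=-F_\pm|D|\Big(\frac\sigma2F_\pm\pm\mu_\pm(D)F_\mp\Big)+|D|\Big(\frac\sigma4F_\pm^2\pm\frac12\mu_\pm(D)(F_\mp^2)\Big).
\end{equation}
For $k>0$ put $E=e^{-2\eps k}$, $\omega=-c+i\sigma$ and $B=\operatorname{diag}(\beta_+,\beta_-)$. The Fourier transform of $F-yF'$ is $k^{-1}(k^2\hat F)'$, so \eqref{eq:profile} reads
\begin{equation}\label{eq:four}
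B(k^2\hat F)'=ik^2\hat\Psi=\frac12\begin{pmatrix}-c&\omega E\\ \bar\omega E&-c\end{pmatrix}k^2\hat F+ik^2\hat Q .
\end{equation}
Let $R=\operatorname{diag}(\bar\omega\sqrt{\beta_+},\sqrt{\beta_-})$ and $Z=k^2R\hat F$. As $|\omega|=1$, we arrive at
\begin{equation}\label{eq:ode}
\begin{gathered}
Z'=\mathsf A(k)Z+ik^2RB^{-1}\hat Q,\qquad Z(0)=0,\\
\mathsf A=\frac12\begin{pmatrix}-c/\beta_+&E/\sqrt{\beta_+\beta_-}\\E/\sqrt{\beta_+\beta_-}&-c/\beta_-\end{pmatrix}.
\end{gathered}
\end{equation}
For a given real-valued pair $Q$, define $\mathcal TQ$ by $\widehat{\mathcal TQ}=k^{-2}R^{-1}Z$ for $k>0$, and by complex conjugation for $k<0$. We have to find a nonzero solution of
\begin{equation}\label{eq:fp}
F=\mathcal TQ(F).
\end{equation}

\section{Existence of a nontrivial profile}\label{sec:exist}

In this section $\sigma\ne0$, $c>0$ and $\beta_\pm>0$ are fixed, and $\eps$ is small. Constants do not depend on $\eps$, and $o(1)$ refers to $\eps\to0$.

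\subsection{Banach spaces}

Let $X$ be the space of real functions with finite norm
\[
\|F\|=\int_\R(1+|k|)e^{\eps|k|}|\hat F|\,dk+\|\hat F\|_{L^2}.
\]
Its elements are real analytic. The weight is submultiplicative, so $\|FG\|\le\|F\|\|G\|$. We use the same notation for pairs.

\begin{lemma}\label{lem:Q}
For $\|F\|,\|G\|\le\eps/C$ we have
\begin{gather*}
\|Q(F)-Q(G)\|+\|Q_2(F)-Q_2(G)\|\le C\eps^{-1}(\|F\|+\|G\|)\|F-G\|,\\
\|Q(F)-Q_2(F)\|\le C\eps^{-2}\|F\|^3 .
\end{gather*}
\end{lemma}
\begin{proof}
It suffices to show that the part of degree $N\geq2$ in \eqref{eq:Psi} comes from an $N$-linear map of norm at most $(C/\eps)^{N-1}$. For the series this follows from $|k|^{N-1}e^{-2\eps|k|}\le(N-1)!\,(2\eps)^{1-N}$ and the binomial formula.

The Taylor coefficients of $g$ are bounded by $1$. The map $\int\prod_{j=1}^N\Delta_\alpha F_j\,d\alpha$ has the symbol
\[
\mathfrak m=\int_\R\prod_{j=1}^N\frac{1-e^{-ik_j\alpha}}\alpha\,d\alpha .
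\]
Fix $l$ and write each factor with $j\ne l$ as $ik_j\int_0^1e^{-ik_jw\alpha}dw$. The integrals $\int_{-L}^L(1-e^{-ik_l\alpha})e^{-i\xi\alpha}\alpha^{-1}d\alpha$ are uniformly bounded. Hence $|\mathfrak m|\le C\prod_{j\ne l}|k_j|$ for every $l$. This gives the $L^2$ bound by Young's inequality. It also gives $(1+|\sum k_j|)|\mathfrak m|\le CN\prod(1+|k_j|)$, and thus the weighted $L^1$ bound.
\end{proof}

\subsection{Transient growth}

Let $\lambda(k)>\lambda_2(k)$ be the eigenvalues of $\mathsf A(k)$, and let $a^0(k)$ be the unit eigenvector for $\lambda$ with positive entries. As a function of $E>0$, $\lambda$ is smooth with positive derivative. It vanishes at $E=c$, because $\det\mathsf A$ is a multiple of $c^2-E^2$ and the trace is negative. Note that $c<1$, and put
\[
k_*=\frac{\log(1/c)}{2\eps}.
\]
Then
\begin{equation}\label{eq:lam}
\frac1C\le\frac{\lambda(k)}{\eps(k_*-k)}\le C\quad\text{on }[0,2k_*],\qquad
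\lambda\le-\frac1C\quad\text{on }[2k_*,\infty).
\end{equation}
Moreover $a^0(k_*)=(\sqrt{\beta_+},\sqrt{\beta_-})/\sqrt{\beta_++\beta_-}$.

Write the solution of $Z'=\mathsf AZ$, $Z(0)=a^0(0)$, as $e^{\Phi(k)}a(k)$ with $|a|=1$. The entries $a_\pm$ of $a$ are positive, because the off-diagonal entries of $\mathsf A$ are. Put $\gamma=a^\perp\cdot\mathsf Aa$ and $\nu=a^\perp\cdot\mathsf Aa^\perp$. Then
\[
a'=\gamma a^\perp,\qquad \Phi'=a\cdot\mathsf Aa\le\lambda,\qquad \nu\le-c_0:=-\frac{c}{2\max\beta_\pm}.
\]
The last inequality holds since the entries of $a^\perp$ have opposite signs. Finally let
\[
p(k)=\mathbf 1_{\{k\ge1\}}\frac{k_*^2}{k^2}e^{\Phi(k)-\Phi(k_*)},\qquad
I=\int_0^\infty p^2\,dk,\qquad \Gamma=\frac{e^{\Phi(k_*)}}{k_*^2}.
\]

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item[(i)] On $[0,2k_*]$ we have $a=a^0+O(\eps)$, $\gamma=O(\eps)$ and $\Phi'=\lambda+O(\eps^2)$.
\item[(ii)] We have $\Phi(l)\ge l/C-C$ on $[0,k_*]$. If $l$ lies between $k$ and $k_*$, then $\Phi(k)-\Phi(l)\le C-2\eps|k-l|$.
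\item[(iii)] We have $p(k)\le Ce^{-\sqrt\eps|k-k_*|}$, $\ C^{-1}\le\sqrt\eps\,I\le C$, and $\Gamma\ge e^{1/(C\eps)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The angles $\varphi$, $\varphi_0$ of $a$, $a^0$ satisfy $\varphi(0)=\varphi_0(0)$ and
\[
\varphi'=\gamma=-\tfrac12(\lambda-\lambda_2)\sin2(\varphi-\varphi_0).
\]
On $[0,2k_*]$ we have $E\in[c^2,1]$, so $\lambda-\lambda_2\ge1/C$ and $|\varphi_0'|\le C\eps$. Hence $|\varphi-\varphi_0|$ cannot cross a large multiple of $\eps$. This proves (i).

Part (ii) follows from (i), \eqref{eq:lam}, $\Phi'\le\lambda$ and the fact that $\eps k_*$ is constant.

For $|k-k_*|\le k_*/2$ the same facts give
\[
-C-C\eps(k-k_*)^2\le\Phi(k)-\Phi(k_*)\le C-\eps(k-k_*)^2/C .
\]
For the other $k\ge1$ they give $\Phi(k)-\Phi(k_*)\le C-|k-k_*|/C$, and there $k_*^2/k^2\le4(k-k_*)^2$. Together with (ii) this proves (iii).
\end{proof}

\subsection{Decomposition of $\mathcal T$}

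In \eqref{eq:ode} write $Z=z_1a+z_2a^\perp$ and $ik^2RB^{-1}\hat Q=w_1a+w_2a^\perp$. The system becomes triangular:
\[
z_2'=\nu z_2+w_2,\qquad z_1'=\Phi'z_1+\tilde w,\qquad \tilde w:=w_1+2\gamma z_2 .
\]
Define $\ell(Q)\in\C$ and, for $\zeta\in\C$, a real-valued pair $P\zeta$ by
\[
\ell(Q)=\int_0^{k_*}e^{-\Phi(l)}\tilde w(l)\,dl,\qquad
\widehat{P\zeta}(k)=\zeta\,p(k)R^{-1}a(k)\quad(k>0).
\]

\begin{lemma}\label{lem:T}
We have $\mathcal T=\Gamma P\ell+\mathcal T_0$, where
\[
|\ell(Q)|\le C\|Q\|,\qquad \|\mathcal T_0Q\|\le C\eps^{-4}\|Q\|,\qquad
C^{-1}|\zeta|\le\|P\zeta\|\le C\eps^{-3/2}|\zeta| .
\]
\end{lemma}
\begin{proof}
Let $H(k)=|\hat Q(k)|+\int_0^ke^{-c_0(k-l)}|\hat Q(l)|\,dl$ for $k>0$. The weighted $L^1$ norm and the $L^2$ norm of $H$ are at most $C\|Q\|$. We have $|z_2|+|\tilde w|\le Ck^2H$, so Lemma \ref{lem:Phi}(ii) gives the bound for $\ell$. For $k\ge1$,
\[
z_1(k)=e^{\Phi(k)}\ell(Q)+\int_{k_*}^ke^{\Phi(k)-\Phi(l)}\tilde w(l)\,dl .
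\]
The first term produces $\Gamma P\ell(Q)$. In the second one $l^2/k^2\le k_*^2$. For $k<1$ we have $|z_1|\le Ck^2\int_0^1H$. By Lemma \ref{lem:Phi}(ii),
\[
|\widehat{\mathcal T_0Q}|\le CH+C\eps^{-2}\,e^{-2\eps|\cdot|}*H\qquad\text{on }(0,\infty).
\]
The weighted $L^1$ norm of $e^{-2\eps|\cdot|}$ is at most $C\eps^{-2}$, which gives the bound for $\mathcal T_0$. The bounds for $P$ follow from Lemma \ref{lem:Phi}(iii).
\end{proof}

\subsection{The quadratic feedback}

\begin{lemma}\label{lem:q0}
There is $q_0\in\C\setminus\{0\}$, independent of $\eps$, such that uniformly in $\zeta$
\[
\ell\big(Q_2(P\zeta)\big)=k_*I\,|\zeta|^2\,(q_0+o(1)).
\]
\end{lemma}
\begin{proof}
Let $|\zeta|=1$ and $F=P\zeta$. By Lemma \ref{lem:Phi}(iii), $\|\hat F\|_2^2\le CI$ and $\|k\hat F\|_2^2\le Ck_*^2I$. Hence \eqref{eq:Q2} gives
\begin{equation}\label{eq:dom}
\sup_l|\hat Q_2(l)|\le C\|k\hat F\|_2\|\hat F\|_2\le Ck_*I .
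\end{equation}

Now fix $l$. On the window $|k-k_*|\le\eps^{-3/4}$ we have $|(pa)'|\le C\eps^{1/4}p$ and $a=a^0(k_*)+o(1)$. Outside half of this window the $L^2$ norms of $p$ and $kp$ are smaller than any power of $\eps$. Therefore $\|\hat F(\cdot+l)-\hat F\|_2=o(I^{1/2})$.

The Fourier transform at $l$ of the second term in \eqref{eq:Q2} is $O(lI)$. That of the first term differs from its value at $0$ by $o(k_*I)$. So
\[
\hat Q_{2,\pm}(l)=-\frac1\pi\operatorname{Re}\int_0^\infty k\,\overline{\hat F_\pm}\Big(\frac\sigma2\hat F_\pm\pm\mu_\pm\hat F_\mp\Big)dk+o(k_*I).
\]
For $k>0$ we have
\[
\mu_+=-\frac{i\omega E}2,\qquad \mu_-=-\frac{i\bar\omega E}2,\qquad
\hat F=\zeta p\Big(\frac{\omega a_+}{\sqrt{\beta_+}},\frac{a_-}{\sqrt{\beta_-}}\Big).
\]
Thus $\overline{\hat F_\pm}\mu_\pm\hat F_\mp$ is purely imaginary and drops out. On the window $|\hat F_\pm|^2=p^2(1+o(1))/(\beta_++\beta_-)$. Hence for both signs
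\[
\frac{\hat Q_{2,\pm}(l)}{k_*I}\longrightarrow-\frac{\sigma}{2\pi(\beta_++\beta_-)} .
\]

By \eqref{eq:dom} and Lemma \ref{lem:Phi}(i), (ii), the term $2\gamma z_2$ contributes $O(\eps k_*I)$ to $\ell$. For fixed $l$ we have $\Phi(l)\to\lambda(0)l$ and $a(l)\to a(0)$, where $\lambda(0)>0$ and $a(0)$ do not depend on $\eps$. Dominated convergence gives the claim with
\[
q_0=-\frac{i\sigma}{2\pi(\beta_++\beta_-)}\Big(\frac{\bar\omega\,a_+(0)}{\sqrt{\beta_+}}+\frac{a_-(0)}{\sqrt{\beta_-}}\Big)\int_0^\infty l^2e^{-\lambda(0)l}\,dl .
\]
The bracket has imaginary part $-\sigma a_+(0)/\sqrt{\beta_+}\ne0$.
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{prop:F}
For small $\eps$, equation \eqref{eq:profile} has a solution $F\in X\cap L^1$ with $0<\|F\|\le e^{-1/(C\eps)}$ and $\int F_\pm=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:T}, $F=P\zeta+G$ solves \eqref{eq:fp} provided that
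\[
G=\mathcal T_0Q(P\zeta+G),\qquad \zeta=\Gamma\,\ell\big(Q(P\zeta+G)\big).
\]
Let $\varrho=(\Gamma k_*I)^{-1}\le e^{-1/(C\eps)}$ and $\eta_0=1/\bar q_0$. Take $\zeta=\varrho\eta$ with $|\eta-\eta_0|\le|\eta_0|/2$.

By Lemmas \ref{lem:Q} and \ref{lem:T}, the right-hand side of the first equation is a contraction of the ball $\|G\|\le\varrho$. Its fixed point depends continuously on $\eta$ and satisfies $\|G\|\le C\eps^{-8}\varrho^2$. Consequently
\[
\|Q(P\zeta+G)-Q_2(P\zeta)\|\le C\eps^{-11}\varrho^3 .
\]
By Lemma \ref{lem:q0}, the second equation divided by $\varrho$ becomes
\[
\eta-q_0|\eta|^2=o(1),
\]
with a continuous right-hand side that is uniformly small on the disc. The only zero of the left-hand side in the disc is $\eta_0$. Its differential there is the reflection $\xi\mapsto\xi-2\eta_0\operatorname{Re}(\bar\eta_0\xi)/|\eta_0|^2$. So the Brouwer degree is $-1$, and a solution $\eta$ exists for small $\eps$. Since $\|P\zeta\|\ge\varrho/C>\|G\|$, we have $F\ne0$.

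It remains to consider $k=0$. We know that $\hat\Psi\in L^2$, and by \eqref{eq:four}
\[
\frac{|\hat F(k)|}k\le\frac Ck\int_0^k|\hat\Psi|\,dl,\qquad
\hat F'=-\frac{2\hat F}k+iB^{-1}\hat\Psi\qquad(k>0).
\]
Hence $\hat F(0\pm)=0$, and Hardy's inequality shows that $\hat F\in H^1(\R)$. Thus $(1+|y|)F\in L^2$, so $F\in L^1$ and $\int F_\pm=0$. Equation \eqref{eq:profile} then holds in the sense of distributions, and pointwise since all its terms are continuous.
\end{proof}

\section{Justification of the ansatz}\label{sec:just}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For small $s$ the difference $|\beta_+-\beta_-|$ is bounded from below. Given such an $s$, take $\eps$ small and $F$ from Proposition \ref{prop:F}. Define $U$ and $V$ by the two vector equations
\begin{equation}\label{eq:UV}
\beta_\pm(V\pm s\eps n)=U-\sigma m\tau+(2m\mp s)e_2\pm\frac{s\sigma}2\tau .
\end{equation}
Subtracting them gives
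\[
V=\frac{s}{\beta_+-\beta_-}\big(\sigma\tau-2e_2-(\beta_++\beta_-)\eps n\big)=O(s),
\]
and either equation then determines $U$.

Let $\rho$ be given by \eqref{eq:ansatz}. With $q$ and $u$ from Section \ref{sec:contour}, both evaluated at $(x-y_0\tau-tV)/(st)$, we have $b(\rho)=m+sq$. We set $v=U-\sigma m\tau+su$. The last two equations of \eqref{eq:sys} then hold.

Let $N_\pm=n-F_\pm'\tau$. The normal flux $v\cdot N_\pm$ is the derivative of the stream function along the curve. By Lemma \ref{lem:trace} and \eqref{eq:profile},
\begin{align*}
v\cdot N_\pm&=\Big(U-\sigma m\tau\pm\frac{s\sigma}2\tau\Big)\cdot N_\pm+s\Psi_\pm',\\
\beta_\pm\pa_th_\pm&=\beta_\pm(V\pm s\eps n)\cdot N_\pm+s\Psi_\pm' .
\end{align*}
So \eqref{eq:UV} yields
\begin{equation}\label{eq:RH}
\beta_\pm\pa_th_\pm=\big(v+(2m\mp s)e_2\big)\cdot N_\pm .
\end{equation}

Fix one of the curves and drop the index. Let $\mathsf m$ be the measure $dy\,dt$ on it, and let $\chi=\mathbf 1_{\{z<h\}}$. Then
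\[
\pa_t\chi=\pa_th\,\mathsf m,\qquad \divv(\chi e_2)=-e_2\cdot N\,\mathsf m,\qquad \divv(\chi v)=-v\cdot N\,\mathsf m .
\]
The last identity follows by mollifying the stream function, which is continuous and in $H^1_{loc}$. Let $w_1<w_2$ be the values of $b(\rho)$ above and below the curve, and put
\[
\Theta(w)=w\,v\cdot N+w^2e_2\cdot N-\beta(w)\pa_th .
\]
Near the curve, the left-hand side of the conservation law equals $(\Theta(w_1)-\Theta(w_2))\mathsf m$. This vanishes by \eqref{eq:RH}. The left-hand side of \eqref{eq:kr} then equals $2(\Theta(b(\kappa))-\Theta(w_1))\mathsf m$ if $b(\kappa)\in[w_1,w_2]$, and zero otherwise.

For small $\eps$ we have $e_2\cdot N\ge c/2$ and $|\pa_th|\le Cs$, with $C$ independent of $s$. Hence $\Theta''\ge c-Cs\sup|\beta''|>0$ on $(w_1,w_2)$ for small $s$. This convexity gives \eqref{eq:kr}, and also the strict Lax inequalities $\Theta'(w_1+)<0<\Theta'(w_2-)$.

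The same argument applies to $F=0$. It gives a one-dimensional entropy solution, which must be $(\bar\rho,\bar v)$. By scaling, $\|\rho(t)-\bar\rho(t)\|_1=O(t^2)$ and $\|v(t)-\bar v(t)\|_2=O(t)$. So the two solutions have the same initial datum and far field. Since $F$ is nonzero and integrable, different $y_0$ give different solutions.
\end{proof}

\section{Uniqueness in the stable regime}

From now on $b(\rho)=\rho$, and the notation of Sections \ref{sec:contour}--\ref{sec:just} is no longer in use. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$. Let $\PP$ be the orthogonal projection onto curl free fields, and $\QQ=1-\PP$.

\subsection{Relative potential energy}

Let $(\rho,v)$ be an entropy solution as in Theorem \ref{thm:B}, and let $\delta\le1$. Constants $C$ are absolute, while $C'$ may depend on $f$, $v_r$ and $\delta$. Put
\[
\theta=\rho-r,\qquad u=v-v_r=-\QQ(\theta e_2),\qquad A=1-\rho^2\le2|\theta| .
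\]
We use the coordinates $y=x_1$, $z=x_2-f(t,x_1)$, and with $f'=\pa_1f$ we set
\[
N=(-f',1),\qquad S=(1,f'),\qquad a=\frac1{1+f'^2},\qquad \alpha=af' .
\]
Then $e_2=aN+\alpha S$, and $\divv J=\pa_yJ_1+\pa_z(J\cdot N)$ for every vector field $J$. For a scalar $w$ we have $\curl(wN)=\divv(wS)=\pa_yw$. Define the seminorm
\[
[w]:=\|\QQ(wN)\|=\|\PP(wS)\|=\sup\Big\{\int w\,\pa_y\varphi:\ \varphi\in H^1,\ \|\nabla_x\varphi\|\le1\Big\},
\]
which satisfies $[w]\le C\|w\|$. Since $S\cdot N=0$, the bilinear form
\[
\mathcal B(w,w'):=\langle\alpha wS,\QQ(w'N)\rangle=-\langle\PP(\alpha wS),w'N\rangle
\]
satisfies
\begin{equation}\label{eq:Bb}
|\mathcal B(w,w')|\le C\min\big\{\delta\|w\|[w'],\ [\alpha w]\|w'\|\big\}.
\end{equation}
Finally, let $E(t)=\int\theta z\,dx=\int|\theta||z|\,dx$.

\begin{lemma}\label{lem:E}
The function $E$ is bounded. For almost every $t$,
\begin{gather}
[\alpha\theta]+[(1-a)\theta]\le C\delta[\theta]+C'E^{1/2},\label{eq:mult}\\
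E(t)\le\int_0^t\Big(-\int A\,dx-(1-C\delta)[\theta]^2+|\mathcal B(\theta,\theta)|+C'E\Big)dt' .\label{eq:E}
\end{gather}
\end{lemma}
\begin{proof}
We have $\pa_t\theta+\divv(\theta v_r+ru+\theta u-Ae_2)=0$. Test with $z\chi_R$, where $\chi_R$ is a spatial cutoff at scale $R$. The derivatives of $z\chi_R$ are bounded uniformly in $R$. The term $ru$ drops out, since $r\nabla(z\chi_R)=-\nabla(|z|\chi_R)$. The other fluxes are integrable. Letting $R\to\infty$ gives
\begin{equation}\label{eq:Eid}
E(t)=\int_0^t\!\int\Big(\theta(v_r\cdot N-\pa_tf)+\theta\,u\cdot N-A\Big)dx\,dt' .
\end{equation}
In particular $E$ is bounded.

Since $|\theta|\le2$, we have $(\int|\theta|dz)^2\le8\int|\theta||z|dz$. Therefore
\[
\Big|\int\theta\chi\Big|\le CE^{1/2}(\|\chi\|+\|\pa_z\chi\|).
\]
Let $\mu=\alpha$ or $\mu=1-a$, so that $|\mu|\le\delta$ and $|\mu'|\le C'$. Split a test function with $\|\nabla\varphi\|\le1$ as $\varphi_1+\varphi_2$, where $\varphi_1$ contains the $y$-frequencies $|k|\le\Lambda$. Then $\|\varphi_2\|\le C/\Lambda$, and
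\[
\int\mu\theta\,\pa_y\varphi=\int\theta\,\pa_y(\mu\varphi_2)+\int\theta\,(\mu\pa_y\varphi_1-\mu'\varphi_2)
\le C\Big(\delta+\frac{C'}\Lambda\Big)[\theta]+C'\Lambda E^{1/2}.
\]
A large $\Lambda$ gives \eqref{eq:mult}.

The jump condition for $r$ gives $|v_r\cdot N-\pa_tf|\le C'|z|$. Moreover
\[
\int\theta\,u\cdot N=-[\theta]^2+\langle\QQ((1-a)\theta N),\QQ(\theta N)\rangle-\mathcal B(\theta,\theta).
\]
Now \eqref{eq:E} follows from \eqref{eq:Eid}, \eqref{eq:mult} and Young's inequality.
\end{proof}

\subsection{Lipschitz approximation}

This is the only step of the proof of Theorem \ref{thm:B} that uses the entropy condition. For a function $h(y)$ write $\theta_h=\sign z-\sign(z-h)$.

\begin{lemma}\label{lem:lip}
Let $\ell\in(0,1/4]$ be sufficiently small, depending on $f$ and $v_r$. For almost every $t$ there is a $1$-Lipschitz function $h$ with $|h|\le\ell$ and $\|\theta-\theta_h\|^2\le\mathcal E(t)$, where
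\[
\int_0^t\mathcal E\,dt'\le C\int_0^t\Big(\int A\,dx+[\theta]^2\Big)dt'+\frac{C'}\ell\int_0^tE\,dt' .
\]
\end{lemma}
\begin{proof}
Let $\tilde u=u+\alpha\theta S=-\QQ(a\theta N)+\PP(\alpha\theta S)$, and $d=A+|\tilde u|^2$. By \eqref{eq:mult},
\begin{equation}\label{eq:d}
\int d\,dx\le\int A\,dx+C[\theta]^2+C'E .
\end{equation}
We work in the coordinates $(t,y,z)$. For $t<0$ we put $\rho=-\sign z$ and $d=0$. Let
\[
Z_R(t_0,y_0,z_0)=(t_0-R,t_0)\times(y_0-R,y_0+R)\times(z_0-R,z_0+R).
\]
Only cylinders with $|z_0|<\ell$ and $R\le4\ell$ will be used. We write $\Div$ for the space-time divergence.

\emph{Step 1. In each cylinder there are fields $X_j$ such that}
\begin{equation}\label{eq:X}
\pa_y\rho=\Div X_1,\quad \pa_t\rho=\Div X_2,\quad \pa_z\rho\le\Div X_3,\quad |X_j|^2\le Cd+C'\ell^2 .
\end{equation}
The field $u+\theta e_2=\tilde u+a\theta N$ is curl free, so $\pa_y(a\theta)=-\curl\tilde u$. With $a_0=a(t,y_0)$ we get
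\[
\pa_y\rho=\pa_y\theta=a_0^{-1}\big(\pa_y((a_0-a)\theta)-\curl\tilde u\big).
\]
As $a_0$ depends only on $t$, this is the spatial divergence of an admissible field $X_1$.

Next, using $\rho\theta=-A-r\theta$, the equation for $\theta$ becomes
\[
\pa_t\theta+\pa_y\big(\xi\theta+\rho\tilde u_1+\alpha A\big)+\pa_z\big(\theta(v_r\cdot N-\pa_tf)+\rho\,\tilde u\cdot N-A\big)=0,
\]
where $\xi=v_{r,1}+\alpha r$. By incompressibility and Darcy's law, $v_r+\alpha rS$ has no jump across the interface. So $\xi$ is Lipschitz in space, and $|\xi|\le2$. Write $\pa_y(\xi\theta)=\xi_0\pa_y\theta+\pa_y((\xi-\xi_0)\theta)$ with $\xi_0=\xi(t,y_0,0)$, and use $X_1$. This gives $X_2$.

Finally, integrating \eqref{eq:kr} over $\kappa\in[-1,1]$ gives $\pa_t\rho^2+\divv(\rho^2v+\frac43\rho^3e_2)\le0$. In the new coordinates this says
\[
\tfrac43\pa_z\rho\le\pa_tA+\pa_y(Av_1)+\pa_z\big(A(v\cdot N-\pa_tf+\tfrac43\rho)\big),
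\]
which gives $X_3$. Since $\theta$ and $A$ vanish initially, all three relations hold across $t=0$, with $X_j=0$ for $t<0$.

\emph{Step 2. There is an absolute $\eta\in(0,1)$ with the following property. If the mean of $A+\sum|X_j|^2$ over $Z_R$ is at most $\eta$, then there is $c_R\in[-\infty,\infty]$ such that the mean of $|\rho+\sign(z-z_0-c_R)|$ over $Z_R$ is at most $0.01$.}

By scaling let $R=1$. Suppose that the claim fails along a sequence with $\eta\to0$. Then $\pa_y\rho$ and $\pa_t\rho$ tend to zero in $H^{-1}$. The measures $\Div X_3-\pa_z\rho$ are nonnegative and have locally bounded mass. We use Murat's lemma \cite{Mu}: a sequence that is bounded in $W^{-1,\infty}$, and is the sum of a sequence converging in $H^{-1}$ and a locally bounded sequence of measures, is precompact in $H^{-1}_{loc}$. It applies to $\pa_z\rho$. Thus the full gradient of $\rho$ is precompact in $H^{-1}_{loc}$, and $\rho$ is precompact in $L^2_{loc}$. Being bounded, it is precompact in $L^1(Z_1)$. Any limit has modulus one, depends only on $z$, and is nonincreasing. This is a contradiction.

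\emph{Step 3. Good points are ordered.}
Call a point with $t_0>0$ and $|z_0|<\ell$ \emph{good} if it is a Lebesgue point of $\rho$ and the mean of $d$ over $Z_R$ is at most $\eta_1$ for all $R\le4\ell$. Choose the absolute constant $\eta_1\le\eta$, and then $\ell$, so small that Step 2 applies to all these cylinders. At a good point $\rho\neq0$. Call the point \emph{heavy} if $\rho>0$ and \emph{light} if $\rho<0$.

Let $M_R$ be the mean of $\rho$ over $Z_R$ at a heavy point, and suppose that $M_{R/2}\ge-0.1$. The step function approximating $\rho$ on $Z_R$ then has mean at least $-0.18$ over $Z_{R/2}$. Hence $c_R\ge-0.09R$, and therefore $M_R\ge-0.1$. Since $M_R>0$ for small $R$, induction gives both inequalities for all $R\le4\ell$. By symmetry, $M_R\le0.1$ at light points.

Let $(t,y,z)$ be heavy and $(t,y',z')$ be light. We claim that
\begin{equation}\label{eq:order}
z-z'<|y-y'| ,
\end{equation}
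where $|y-y'|$ is the distance in $\X$. Otherwise $L=z-z'$ lies in $(0,2\ell)$. The cylinder $Z_{L/2}(t,y',z')$ is contained in $Z_{2L}(t,y,z)$. It lies below the height $z-L/2$, and so below the step of the larger cylinder. The mean of $\rho$ over it is therefore at least $1-0.64>0.1$, a contradiction.

\emph{Step 4. The graph.}
For fixed $t$, let $h(y)$ be the supremum of $-\ell$ and of the numbers $z'-|y-y'|$ over all heavy points $(t,y',z')$. This function is $1$-Lipschitz, and $|h|\le\ell$. Heavy points satisfy $z\le h(y)$, and by \eqref{eq:order} light points satisfy $z\ge h(y)$. So $|\theta-\theta_h|^2=(1-|\rho|)^2\le A$ at almost every good point.

Let $\mathcal N_t$ be the set of points of the strip $|z|<\ell$ that are not good at time $t$. Outside the strip $\theta_h=0$. Hence
\[
\|\theta-\theta_h\|^2\le4|\mathcal N_t|+\int A\,dx+\frac2\ell E=:\mathcal E(t).
\]
The weak $(1,1)$ maximal inequality gives $\int_0^t|\mathcal N_{t'}|\,dt'\le C\int_0^t\int d$. We conclude by \eqref{eq:d}.
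\end{proof}

\subsection{Cancellation on sharp interfaces}

\begin{lemma}\label{lem:graph}
If $h\in L^1$ is $1$-Lipschitz and $|h|\le1/4$, then
\[
|\mathcal B(\theta_h,\theta_h)|\le C\delta[\theta_h]^2+C'\|h\|^2 .
\]
\end{lemma}
\begin{proof}
The distribution $\pa_y\theta_h$ is the measure $2h'(y)\,dy$ on the graph of $h$. Testing it with $\varphi(y,z-h(y))$ gives $|\int h'\varphi(\cdot,0)|\le C[\theta_h]\|\nabla\varphi\|$. By duality, $\|h\|_{\dot H^{1/2}}\le C[\theta_h]$.

Let $j_w$ be a standard mollifier supported in $[-w/4,w/4]$. Define the Lipschitz functions
\[
H(y,w)=(1-w)_+(j_w*h)(y),\qquad \Phi(y,z)=H(y,|z-h(y)|).
\]
We have $|H-h|\le w/2$, so $\sign(z-\Phi)=\sign(z-h)$. Plancherel's theorem, applied to $H$, gives
\[
\|\Phi\|\le C\|h\|,\qquad \|\nabla\Phi\|\le C([\theta_h]+\|h\|).
\]
The function $\Xi=\alpha\,(|z|-|z-\Phi|)$ satisfies
\[
|\pa_z\Xi-\alpha\theta_h|+|\pa_y\Xi|\le C\delta|\nabla\Phi|+C'|\Phi| .
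\]
Hence the divergence free field $Y=\pa_z\Xi\,S-\pa_y\Xi\,e_2$ satisfies
\[
\|Y-\alpha\theta_hS\|\le C\delta[\theta_h]+C'\|h\| .
\]
On the graph $\Xi=\alpha|h|$, and so
\[
\langle Y,\QQ(\theta_hN)\rangle=\langle Y,\theta_hN\rangle=-\int\theta_h\,\pa_y\Xi=2\int\alpha h'|h|\,dy=-\int\alpha'h|h|\,dy .
\]
The last two displays and Young's inequality prove the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $h$ from Lemma \ref{lem:lip} and put $e=\theta-\theta_h$. Since $\theta_h\in L^2$, we have $h\in L^1$. Where $\theta_h\ne0$ we have $2\le|\theta|+|e|$, and hence $1\le|\theta|+e^2/4$. Therefore
\[
\|h\|^2=2\int_{\{\theta_h\ne0\}}|z|\,dx\le2E+\ell\|e\|^2 .
\]
Write $\mathcal B(\theta,\theta)=\mathcal B(\theta_h,\theta_h)+\mathcal B(\theta,e)+\mathcal B(e,\theta_h)$, and note that $[\theta_h]\le[\theta]+C\|e\|$. The constant $C'$ in Lemma \ref{lem:graph} does not depend on $\ell$, so we may assume that $C'\ell\le\delta$. Then \eqref{eq:Bb}, \eqref{eq:mult} and Lemma \ref{lem:graph} give
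\[
|\mathcal B(\theta,\theta)|\le C\delta\big([\theta]^2+\mathcal E\big)+C'E .
\]
Inserting this and Lemma \ref{lem:lip} into \eqref{eq:E}, we find
\[
E(t)\le-(1-C\delta)\int_0^t\Big(\int A\,dx+[\theta]^2\Big)dt'+\frac{C'}\ell\int_0^tE\,dt' .
\]
Fix $\delta$ with $C\delta\le1$. By Gr\"onwall's lemma $E=0$, so $\theta=0$ and $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $b$ is not the identity it has a corner, and Theorem \ref{thm:A} applies.

Let $b(\rho)=\rho$. By \eqref{eq:kr} and the equation, $(\rho-m-s)_+$ and $(m-s-\rho)_+$ satisfy conservation inequalities with integrable fluxes and zero initial data. Hence $|\rho-m|\le s$. Write $\rho=m+s\rho'$ and $v=U-\sigma m\tau+sv'$. Pass to the frame moving with velocity $U-\sigma m\tau+2me_2$, and to the time $st$. Then $(\rho',v')$ is an entropy solution of macroscopic IPM. The planar solution becomes $r=-\sign(x\cdot n)$, $v_r=-\sigma r\tau$. Theorem \ref{thm:B} applies with $f=\sigma x_1/c$.
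\end{proof}

\section{Uniqueness in the unstable regime}

\subsection{The mixing zone}

We recall what is needed from \cite[Theorem 3.2 and Sections 5--6]{CFG}. The time $T$ is at most $1$, the density $r$ is Lipschitz for $t>0$, and $v_r\in L^\infty_tL^2_x$. For $h\in[-1,1]$, $r$ equals $h$ on the graph of
\[
\gamma_t(x_1,h)=\gamma_0(x_1)+t(2h+s_0(x_1))+\tfrac12t^{1+\alpha}\eta_t(x_1,2h).
\]
It equals $1$ above and $-1$ below these graphs. Here $\alpha\in(0,1)$ is a constant and $s_0$ is analytic. The function $\eta_t$ and its first derivatives are holomorphic in $x_1$ and bounded by $1$ on a fixed complex strip. By Cauchy's estimate,
\begin{equation}\label{eq:fan}
\begin{gathered}
|\pa_1\gamma_t|+|\pa_1^2\gamma_t|\le C,\qquad |\pa_1\pa_h\gamma_t|\le Ct,\\
\pa_h\gamma_t\ge2t-t^{1+\alpha}\ge t,\qquad 0\le\pa_2r\le\frac1{2t-t^{1+\alpha}} .
\end{gathered}
\end{equation}
In this section $C$ may depend on $\gamma_0$. Put $L=1+|\log t|$ and $g=v_r+re_2$.

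\begin{lemma}\label{lem:g}
For $t>0$ the field $g$ is Lipschitz and $|g|\le CL$. Almost everywhere, for all $W\in\R^2$,
\[
2\,W\cdot(\nabla g)W-(\divv g)|W|^2\le(\pa_2r+CL)|W|^2 .
\]
\end{lemma}
\begin{proof}
Let $G=\frac1{4\pi}\log(\cosh x_2-\cos x_1)$ be the Green function of $\T\times\R$. The field $g$ is curl free with divergence $\pa_2r$. It equals $\nabla G*\pa_2r$, because the difference is harmonic and square integrable.

Every point can be written as $(x_1,\gamma_t(x_1,h_0)+w)$, where either $w=0$, or $h_0=\pm1$ and $\pm w>0$. At such a point
\[
g=\int_{-1}^1\int_\T\nabla G\big(y,\ \gamma_t(x_1,h_0)+w-\gamma_t(x_1-y,h)\big)\,dy\,dh .
\]
Put $\Delta=|y|+t|h-h_0|$. By \eqref{eq:fan}, the argument of $\nabla G$ has length at least $\Delta/C$, and its derivative in $x_1$ is at most $C\Delta$. We also have
\[
|\nabla G(x)|\le C(1+|x|^{-1}),\qquad |\nabla^2G(x)|\le C|x|^{-2},\qquad \iint\Delta^{-1}dy\,dh\le CL .
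\]
Hence $g$ and its derivative along the curves with fixed $(h_0,w)$ are bounded by $CL$.

By elliptic regularity $g\in H^1_{loc}$. The matrix $\nabla g$ is symmetric with trace $\pa_2r$. So $\nabla g=\pa_2r\,\nu\otimes\nu+O(L)$, where $\nu$ is the unit normal of these curves. Since $\pa_2r\ge0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Let $\theta=\rho-r$ and $u=v-v_r$. By Lemma \ref{lem:L1}, $\theta\in L^\infty_t(L^1\cap L^\infty)$. We have $\pa_t\theta+\divv J=0$ with
\[
J=\theta v_r+\rho u+(\rho+r)\theta e_2\in L^\infty_tL^2_x .
\]
Define $W(t)=-\int_0^t\PP J\,dt'$ and the Lipschitz function $H(t)=\|W(t)\|^2$. Then $\divv W=\theta$ and $\curl W=0$, so $W\in H^1$ and $\|\nabla W\|=\|\theta\|$. Comparing divergence and curl shows that $u=\pa_2W-\theta e_2$. Hence
\begin{equation}\label{eq:J}
J=\theta g+\rho\,\pa_2W .
\end{equation}

\emph{Growth.} We have $H'=-2\langle W,J\rangle$ and $\theta W=\divv(W\otimes W)-\frac12\nabla|W|^2$. By \eqref{eq:J},
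\[
H'=\int\Big(2\,W\cdot(\nabla g)W-(\divv g)|W|^2\Big)dx-\int\rho\,\pa_2|W|^2\,dx .
\]
For almost every $t$, \eqref{eq:ol} can be tested with the nonnegative function $|W|^2\in W^{1,1}$. With Lemma \ref{lem:g} and \eqref{eq:fan} we obtain
\[
H'\le\Big(\frac{K+1/2}t+Ct^{\alpha-1}+CL\Big)H .
\]
Therefore
\begin{equation}\label{eq:growth}
H(t)\le C(t/t_0)^{K+1/2}H(t_0)\qquad\text{for }0<t_0<t<T .
\end{equation}

\emph{Behaviour at $t=0$.} For $\lambda\ge t$, let $\zeta$ be the truncation of $(x_2-\gamma_0(x_1))/\lambda$ to $[-1,1]$. Outside a strip of width $C\lambda$ we have $r=\zeta=\pm1$, and thus $|\theta|=-\theta\zeta$. So
\[
\|\theta\|_{L^1}\le C\lambda-\int\theta\zeta=C\lambda+\int W\cdot\nabla\zeta\le C\lambda+CH^{1/2}\lambda^{-1/2}.
\]
Let $Y=H+t^3$ and take $\lambda=Y^{1/3}$. Then $\|\theta\|^2\le CY^{1/3}$. By \eqref{eq:J} and Lemma \ref{lem:g}, $\|J\|\le CL\|\theta\|$. Consequently $Y'\le CLY^{2/3}$, which gives $H(t)\le Ct^3L^3$.

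Since $K+\frac12<3$, letting $t_0\to0$ in \eqref{eq:growth} shows that $H=0$. Hence $\theta=0$ and $u=0$. \qed

\end{document}
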